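# Propagation Effects at the Critical Coupling of a Linear Amplifier Model: Finite Moments and Second-Order Tail Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation $\partial_t\mathcal E-\frac{i}{2m}\Delta\mathcal E=\lambda|S|^2\mathcal E$ is studied on a torus of any dimension, where $S$ is a complex Gaussian field with finitely or infinitely many modes, $m\neq0$, and $\operatorname{Im}m\ge0$. Mounaix, Collet and Lebowitz located the divergence of the $q$-th moment of $|\mathcal E|$ at $\lambda=(q\mu)^{-1}$, with $\mu$ independent of $m$. We prove that, for every nondegenerate field and every $m$, the moment is still finite at this coupling. Without the Laplacian, the critical moment is always infinite. The difference comes from a factor $e^{-c\sqrt u}$ in the tail of $\ln|\mathcal E|$ at level $u$. For fields smooth in time, we show that the order $\sqrt u$ is optimal for almost every mass. We compute the exact constant for every mass when the field is homogeneous and its optimal realization has a regular ridge. We also prove finiteness of the critical moment for the heat equation on $\mathbb R^d$, which answers a question of Mounaix.

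## I. Introduction

This paper is concerned with the way in which a linear amplifier driven by the square of a Gaussian field breaks down. The model goes back to Akhmanov *et al.* [1] and to Rose and DuBois [2], and reads

$$
\partial_t\mathcal E-\frac{i}{2m}\Delta\mathcal E=\lambda|S(x,t)|^2\mathcal E,\qquad x\in\Lambda,\qquad \mathcal E(x,0)=1. \tag{1}
$$

Here $\lambda>0$, $S$ is a centered Gaussian field, and $m\ne0$ satisfies $\operatorname{Im}m\ge0$. Real $m$ is the diffractive case and imaginary $m$ is the diffusive case.

After work on the diffusive case [3] and on a special diffractive case [4], Mounaix, Collet and Lebowitz [5] treated fields with finitely many modes on a torus of dimension $d\le3$. Their result is that $\langle|\mathcal E(x,t)|^q\rangle$ starts to diverge at $\lambda_q=(q\mu)^{-1}$. The number $\mu$ is the supremum, over continuous paths, of the largest covariance eigenvalue of $S$ along the path. Later work studied wave localization [6]. An instanton analysis gave an algebraic tail for $|\mathcal E|$, up to a slowly varying factor [7], and was tested numerically in [8].

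These results leave open what happens at $\lambda=(q\mu)^{-1}$. Without the Laplacian, the moment increases to infinity as the critical coupling is approached. Mounaix [9] asked whether the first moment of the heat equation on $\mathbb R$ is instead finite at its critical coupling. In [10] he proved this for a class of positive decreasing covariances, in a modified model where absorbers bound the range of the Brownian paths. The unmodified problem was left open. His proof uses the Wiener measure and does not apply to other masses.

In this paper we settle the endpoint on the torus for every mass. Write
$$p(u)=\mathbb P\big(|\mathcal E(x,t)|>e^u\big).$$
For every nondegenerate field we prove that

$$
p(u)\le\exp\Big(-\frac{u}{\lambda\mu}-c\sqrt u\Big)\qquad(u\text{ large}). \tag{2}
$$

Thus the $q$-th moment is finite at $\lambda=(q\mu)^{-1}$ for every real $q>0$ (Proposition 1). Among stationary fields, the only exceptions are those whose intensity does not depend on $x$. For fields smooth in time, the order $\sqrt u$ is optimal for almost every mass (Proposition 2). If, in addition, the field is homogeneous and its optimal realization has a regular ridge, then for every mass

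$$
\ln p(u)=-\frac{u}{\lambda\mu}-\operatorname{Re}\sqrt{\frac{i}{2m}}\;\frac{\Omega}{\lambda\mu^{3/2}}\,\sqrt u+o(\sqrt u), \tag{3}
$$

where $\Omega$ is an explicit curvature integral along the ridge (Proposition 3). Finally, we answer the question of [9] on $\mathbb R^d$, with neither absorbers nor a sign condition on the covariance (Proposition 4).

The proof of (2) has three ingredients:

(i) A realization of $S$ of large amplitude $\rho$ is close to a fixed compact set of profiles, scaled by $\rho$. The remainder changes $\ln|\mathcal E|$ by an arbitrarily small multiple of $\rho$ in our upper bound. This step follows Talagrand's argument for Gaussian norms [11, 12].

(ii) The parallelogram identity forces every nearly optimal profile to have a sharp ridge.

(iii) A wave cannot stay on a sharp ridge, however the ridge moves. The resulting loss in $\ln|\mathcal E|$ is at least $c\rho$.

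Section II gives the assumptions. Steps (i) and (ii) are carried out in Section III and step (iii) in Section IV. The results on the torus are proved in Section V, and the result on $\mathbb R^d$ in Section VI.

## II. Model and definitions

Let $\Lambda$ be a flat torus of dimension $d\ge1$, with distance $|x-y|$, and fix $t>0$. Put $z=i/2m$. Then $\operatorname{Re}z\ge0$, and the principal square root satisfies $\operatorname{Re}\sqrt z>0$. Define
$$
\ell=\max(2,\lfloor d/2\rfloor+1),\qquad \|f\|_*=\sup_{0\le\tau\le t}\|f(\cdot,\tau)\|_{W^{\ell,\infty}(\Lambda)}.
$$
The field is
$$
S(x,\tau)=\sum_{n=1}^M s_n\Phi_n(x,\tau),\qquad M\le+\infty,
$$
where the $s_n$ are independent circular complex Gaussian variables with $\langle|s_n|^2\rangle=1$. On the torus we make the following two assumptions, unless stated otherwise.

**(H1)** Each $\Phi_n$ is piecewise continuous in $\tau$ and has $\|\Phi_n\|_*<\infty$. The series converges almost surely in $\|\cdot\|_*$.

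**(H2)** There is $c>0$ such that, for all $x,y,\tau$,
$$
\langle|S(x,\tau)|^2\rangle\langle|S(y,\tau)|^2\rangle-|\langle S(x,\tau)S^*(y,\tau)\rangle|^2\ge c|x-y|^2 .
$$

For $M<\infty$ and $d\le3$, (H1) is the assumption of [5]. Condition (H2) says, quantitatively, that distinct points are not perfectly correlated. Some results use a third assumption, which is always mentioned explicitly.

**(H3)** The $\Phi_n$ belong to $C^2(\Lambda\times[0,t])$, and the series converges almost surely in that space.

Under (H3) we add the $C^2$ norm to $\|\cdot\|_*$. We call $S$ *homogeneous* if its law is invariant under spatial translations, and *stationary* if its covariance has the form $\mathcal C(x-x',\tau-\tau')$.

For a square-summable sequence $a$, let $f_a=\sum a_n\Phi_n$, and let $\mathcal B=\{f_a:\|a\|\le1\}$. We use three standard facts [12]: $\mathcal B$ is compact for $\|\cdot\|_*$, one has $\mathbb P(\|S\|_*\le\varepsilon)>0$ for every $\varepsilon>0$, and

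$$
\lim_{N\to\infty}\ \sup_{\|a\|\le1}\Big\|\sum_{n>N}a_n\Phi_n\Big\|_*=0. \tag{4}
$$

Define
$$
I_f(\tau)=\sup_x|f(x,\tau)|^2,\qquad W_f=I_f-|f|^2,\qquad H(f)=\int_0^tI_f\,d\tau,\qquad \mu=\max_{\mathcal B}H,
$$
and let $\mathcal M=\{f\in\mathcal B:H(f)=\mu\}$.

By Lemma A1 of [5], $H(f)$ is the supremum of $\int_0^t|f(\gamma(\tau),\tau)|^2d\tau$ over continuous paths $\gamma$ with prescribed endpoint. This identity passes to uniform limits, so it holds for $M=\infty$ too. Consequently $\mu=\sup_\gamma\mu_1[\gamma]$, where $\mu_1[\gamma]\ge\mu_2[\gamma]\ge\cdots$ are the covariance eigenvalues of $S(\gamma(\cdot),\cdot)$ on $L^2(0,t)$. This is the constant $\mu_{x,t}$ of [5].

The letters $c,C$ denote positive constants which may change from line to line. They may depend on the law of $S$ and on $t,m,\lambda$.

## III. Structure of the large realizations of $S$

**Lemma 1.** *For every $\varepsilon\in(0,1]$ there are a random variable $\rho\ge0$ and a constant $C_\varepsilon$ such that $\operatorname{dist}_*(S,\rho\mathcal B)\le\varepsilon$ almost surely, and*
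$$
\mathbb P(\rho>r)\le C_\varepsilon(1+r)^{C_\varepsilon}e^{-r^2}.
$$

*Proof.* Choose $N$ such that $S'=\sum_{n>N}s_n\Phi_n$ satisfies $\mathbb P(\|S'\|_*\le\varepsilon)\ge1/2$. Let $\mathcal B'$ be the analogue of $\mathcal B$ for $S'$, and let $\rho'$ be the least $r$ with $\operatorname{dist}_*(S',r\mathcal B')\le\varepsilon$.

In our normalization, Borell's inequality [13] says that $\mathbb P(S'\in A)\ge1/2$ implies $\mathbb P(S'\notin A+r\mathcal B')\le e^{-r^2}$. Hence $\mathbb P(\rho'>r)\le e^{-r^2}$. Take $\rho^2=\sum_{n\le N}|s_n|^2+\rho'^2$. By independence, $\rho^2$ is stochastically dominated by a sum of $N+1$ independent exponential variables of mean one. ∎

The next lemma shows that a nearly optimal profile cannot be close to its maximum at two distant points, except at a small set of times or where the profile is small.

**Lemma 2.** *Let $0<\eta\le1$, $\operatorname{dist}_*(f,\mathcal B)\le\eta^2$, and $H(f)\ge\mu-\eta^2$. There is a function $D\ge0$ with $\int_0^tD\,d\tau\le C\eta^2$ such that, for all $x,y,\tau$,*

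$$
\eta\,|f(x,\tau)|\,|x-y|\le D(\tau)+C\,[W_f(x,\tau)+W_f(y,\tau)]. \tag{5}
$$

*Proof.* We omit $\tau$ from the notation. With $\Phi=(\Phi_n)_n$, the left-hand side of (H2) is
$$\|\Phi(x)\wedge\Phi(y)\|^2=\|\Phi(x)\wedge(\Phi(y)-\Phi(x))\|^2.$$
By (4), truncating $\Phi$ to $n_0$ components changes this exterior product by at most $o(1)|x-y|$ as $n_0\to\infty$, uniformly. Fix $n_0$ such that the truncated vector, still denoted by $\Phi$, satisfies

$$
\|\Phi(x)\wedge\Phi(y)\|\ge c|x-y|. \tag{6}
$$

Let $g$ be one of the functions $\Phi_n$, $i\Phi_n$ with $n\le n_0$, so that $g=f_b$ with $\|b\|=1$. Choose $\|a\|\le1$ with $\|f-f_a\|_*\le\eta^2$. Then
$$H(f\pm\eta g)\le\mu\|a\pm\eta b\|^2+C\eta^2.$$
By the parallelogram identity, the nonnegative function $D_g=I_{f+\eta g}+I_{f-\eta g}-2I_f$ has integral at most $C\eta^2$. Bounding its first term below by the value at $x$, and its second by the value at $y$, gives
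$$
2\eta\operatorname{Re}\,[f^*(x)g(x)-f^*(y)g(y)]\le D_g+W_f(x)+W_f(y).
$$
The same holds with $x$ and $y$ exchanged. Summing over $g$, we obtain
$$
\eta\,\|f^*(x)\Phi(x)-f^*(y)\Phi(y)\|\le\sum_gD_g+2n_0[W_f(x)+W_f(y)].
$$
Take the exterior product of the vector on the left with the bounded vector $\Phi(y)$, and use (6). ∎

## IV. Controlling the loss due to propagation

Let $S=\rho f$, with $\rho\ge1$ and $\|f\|_*\le C$. Then $\mathcal E(\cdot,t)=e^{\lambda H(S)}\psi(t)$, where

$$
\partial_\tau\psi=z\Delta\psi-V\psi,\qquad V=\lambda\rho^2W_f\ge0,\qquad \psi(0)=1. \tag{7}
$$

The Dyson series converges in the Sobolev space $H^\ell(\Lambda)\subset C(\Lambda)$. It shows that $\mathcal E(x,t)$ is holomorphic in $z$ for $\operatorname{Re}z>0$ and continuous for $\operatorname{Re}z\ge0$. The propagator $P(\tau,\tau')$ of (7) is a contraction on $L^2$, because

$$
-\frac12\frac{d}{d\tau}\|\psi\|_2^2=\operatorname{Re}z\,\|\nabla\psi\|_2^2+\|\sqrt V\psi\|_2^2. \tag{8}
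$$

Suppose that $\|P(\tau,\tau')\|\le Ke^{\kappa(\tau')-\kappa(\tau)}$ for all $\tau'\le\tau$, with $K\ge1$ and $\kappa(0)=0$. Differentiating (7) up to $\ell$ times in $x$, and using Duhamel's formula at each order, gives

$$
\|\psi(t)\|_{H^\ell}\le CK^{\ell+1}\rho^{2\ell}e^{-\kappa(t)}, \tag{9}
$$

with $C$ independent of $z$. One may always take $K=1$ and $\kappa=0$.

We record two more facts. First, $W_f\ge0$ implies $|\nabla W_f|^2\le2\|\nabla^2W_f\|_\infty W_f$. Hence $\sqrt{W_f}$ is Lipschitz in $x$, uniformly. Second, when $z=i\nu$ is imaginary and $k$ is in the dual lattice, the unitary operator $G_\sigma=e^{\sigma z\Delta}e^{ik\cdot x}e^{-\sigma z\Delta}$ is given by

$$
(G_\sigma v)(x)=e^{ik\cdot x-i\nu\sigma|k|^2}\,v(x-2\nu\sigma k). \tag{10}
$$

**Lemma 3.** *Let $f$ satisfy the assumptions of Lemma 2 with $\eta=\rho^{-1/2}$. Then $\|P(t,0)\|\le e^{-c\rho}$ for $\rho\ge C$, uniformly in $f$.*

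*Proof.* Put $N_\tau=\{x:W_f(x,\tau)\le\eta^2\}$, so that $V\ge\lambda\eta^{-2}$ outside $N_\tau$. Since $I_f\le C$ and $H(f)\ge\mu-\eta^2$, the set of times at which $I_f\ge\mu/2t$ has measure bounded below. Remove from it the times at which $D>K\eta^2$, with $K$ a large constant. Apply (5) with $x$ a maximum point of $|f(\cdot,\tau)|$. We obtain constants $\beta,R>0$ and a set $\mathcal T$, of measure at least $3\beta t$, such that $N_\tau$ lies in a ball of radius $R\eta$ for every $\tau\in\mathcal T$.

Cut $[0,t]$ into windows of length $T\eta^2$, where $T=13R^2/(\beta|z|)$, and one shorter remainder. At least $\beta t\rho/T$ of the windows $J$ satisfy $|\mathcal T\cap J|\ge\beta|J|$. It suffices to show that the propagator across each of these has norm at most $1-c$.

Let $\psi$ be any solution with norm one at the beginning of such a window. Let $\delta$ be the integral over $J$ of the right-hand side of (8). We must bound $\delta$ below, so we may assume that it is smaller than a convenient constant. The times in $J$ at which $\|\psi\|_{L^2(\Lambda\setminus N_\tau)}>1/10$ have measure at most $100\delta\eta^2/\lambda$. Removing them from $\mathcal T\cap J$ leaves a set $\mathcal T'$ of measure at least $\beta|J|/2$. For $\tau\in\mathcal T'$,

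$$
\int_\Lambda|\psi(x,\tau)|\,|\psi(x+y,\tau)|\,dx\le\frac15\qquad\text{if }|y|>2R\eta, \tag{11}
$$

because $x$ and $x+y$ cannot both belong to $N_\tau$.

Suppose first that $\operatorname{Re}z>0$. Taking $|y|=3R\eta$ in (11) gives $\|\psi-\psi(\cdot+y)\|_2\ge1$. Hence $\|\nabla\psi\|_2\ge(3R\eta)^{-1}$ on $\mathcal T'$, and $\delta\ge c$.

Suppose now that $z=i\nu$. Choose $\tau_1,\tau_2\in\mathcal T'$ with $\tau_2-\tau_1\ge\beta|J|/3$, and a dual lattice vector $k$ with $(4R\eta)^{-1}\le|k|\le(2R\eta)^{-1}$. Consider the scalar product
$$
\theta(\tau)=\big(\psi(\tau),G_{\tau-\tau_1}\psi(\tau)\big).
$$
On $N_{\tau_1}$, the phase of $e^{ik\cdot x}$ is within $1/2$ of a constant. Therefore
$$|\theta(\tau_1)|\ge(0.99-2\delta)\cos\tfrac12-0.01\ge\tfrac45.$$
At time $\tau_2$, the translation in (10) has length greater than $2R\eta$ by the choice of $T$. Thus (11) gives $|\theta(\tau_2)|\le1/5$.

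The free evolution leaves $\theta$ unchanged, so $\theta'=-(V\psi,G\psi)-(\psi,GV\psi)$. Throughout $J$ the translation has length at most $C\eta$, and $\sqrt V$ has Lipschitz constant $C\eta^{-2}$. It follows that
$$
|\theta'|\le2\|\sqrt V\psi\|_2\big(\|\sqrt V\psi\|_2+C\eta^{-1}\big).
$$
Integration and the Schwarz inequality give $3/5\le2\delta+C\sqrt\delta$. Again $\delta\ge c$. ∎

Under (H3) the loss can be computed. Call a time $\tau$ *regular* for $f$ if $|f(\cdot,\tau)|^2$ has a unique maximum point $\gamma(\tau)$ and the matrix
$$A(\tau)=\tfrac12\nabla^2W_f(\gamma(\tau),\tau)$$
is positive definite. This is an open condition on $(f,\tau)$. Define
$$
\Omega(f)=\int_{\{\tau\text{ regular}\}}\operatorname{tr}A(\tau)^{1/2}\,d\tau,\qquad \Omega=\inf_{f\in\mathcal M}\Omega(f).
$$

**Lemma 4.** *Assume (H3). Let $f_n\to f$ in $\|\cdot\|_*$ and $\rho_n\to\infty$, and let $\psi_n$ be the corresponding solutions of (7). Then*
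$$
\limsup_n\rho_n^{-1}\ln\|\psi_n(t)\|_\infty\le-\sqrt\lambda\,\Omega(f)\operatorname{Re}\sqrt z .
$$
*If every time in $[0,t]$ is regular for $f$, then also*
$$
\liminf_n\rho_n^{-1}\ln\|\psi_n(t)\|_2\ge-\sqrt\lambda\,\Omega(f)\operatorname{Re}\sqrt z .
$$

The proof is given in Appendices A and B. It follows the familiar ideas of harmonic approximation [14] and adiabatic following of the least damped mode [15]. The extra work comes from the absence of any gradient term in (8) when $m$ is real.

## V. Behavior at the critical coupling

### A. Finiteness of the critical moment

**Proposition 1.** *For every $m\ne0$ with $\operatorname{Im}m\ge0$ and every $\lambda>0$, there is $c>0$ such that, for large $u$,*
$$
\mathbb P\big(\|\mathcal E(\cdot,t)\|_\infty>e^u\big)\le\exp\Big(-\frac{u}{\lambda\mu}-c\sqrt u\Big).
$$
*Consequently, for every real $q>0$,*
$$
\Big\langle\sup_x|\mathcal E(x,t)|^q\Big\rangle<+\infty\qquad\text{for all }\lambda\le(q\mu)^{-1},
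$$
*including $\lambda=(q\mu)^{-1}$.*

*Proof.* Take $\rho$ from Lemma 1. For large $\rho$, put $f=S/\rho$. Then $\operatorname{dist}_*(f,\mathcal B)\le1/\rho$, and

$$
H(S)\le\mu\rho^2+C\varepsilon\rho. \tag{12}
$$

If $H(f)<\mu-1/\rho$, then (9) gives $\|\mathcal E\|_\infty\le C\rho^{2\ell}e^{\lambda\mu\rho^2-\lambda\rho}$.

Otherwise Lemma 3 applies. Together with (9), it gives
$$
\|\psi(t)\|_\infty\le C\|\psi(t)\|_2^{1-d/2\ell}\|\psi(t)\|_{H^\ell}^{d/2\ell}\le e^{-c\rho}.
$$
Neither this $c$ nor the $C$ in (12) depends on $\varepsilon$. For $\varepsilon$ small enough, both cases therefore yield

$$
\ln\|\mathcal E(\cdot,t)\|_\infty\le\lambda\mu\rho^2-b\rho\qquad(\rho\text{ large}) \tag{13}
$$

with some $b>0$. For bounded $\rho$, the solution is bounded. Solving (13) for $\rho^2$ and using Lemma 1, we find

$$
\ln\mathbb P\big(\|\mathcal E(\cdot,t)\|_\infty>e^u\big)\le-\frac{u}{\lambda\mu}-\frac{b\sqrt u}{(\lambda\mu)^{3/2}}+O(\ln u). \tag{14}
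$$

The moment bound follows by integrating the tail against $qe^{qu}du$. ∎

The constants in this proof are locally uniform in $\lambda>0$. The moment therefore stays bounded as $\lambda\uparrow(q\mu)^{-1}$. For stationary fields, which include the beamlet models of [5], one obtains a complete alternative.

**Corollary.** *Let $S\not\equiv0$ be stationary, and assume only (H1). For every $m$ and every $q>0$, the moment $\langle|\mathcal E(x,t)|^q\rangle$ is infinite at $\lambda=(q\mu)^{-1}$ if and only if $|S|$ is almost surely independent of $x$.*

*Proof.* Write $\mathcal C(x,0)=\sum_{k\in\mathcal K}w_ke^{ik\cdot x}$, with $w_k>0$. The intensity is independent of $x$ exactly when $\mathcal K$ has one element. In that case $\mathcal E=\exp(\lambda\int_0^t|S|^2d\tau)$. Its $q$-th moment is $\prod_n(1-q\lambda\mu_n)^{-1}$ with $\mu_1=\mu$, which is infinite at $q\lambda\mu=1$.

Otherwise, multiply $S$ by $e^{-ik_0\cdot x}$ for some $k_0\in\mathcal K$. This does not change (1). The field and the solution then descend to the flat quotient torus whose dual lattice is generated by $\mathcal K-k_0$. On that torus, the left-hand side of (H2) is
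$$
\sum_{k,k'}w_kw_{k'}\big[1-\cos\big((k-k')\cdot(x-y)\big)\big].
$$
Finitely many of the differences $k-k'$ generate the dual lattice, so (H2) holds and Proposition 1 applies. ∎

### B. Optimality of the bound

For $M<\infty$ and $d\le3$, Ref. [5] states that the integer moments diverge above $(q\mu)^{-1}$ for every $m$. We do not use this statement, because we could not justify one step of its proof. Lemma B2, in the arXiv version of [5], takes the support of an analytic family of distributions to vary continuously with $m$. The family $\delta_0+(m-m_0)\delta_1$ shows that analyticity alone does not imply this. We keep the idea of [5] of continuing from the diffusive case, but apply it to $\ln|\mathcal E|$.

We say that a property holds for *almost every mass* if it holds for every imaginary $m$, and for Lebesgue-almost every $|m|$ on each other ray of the closed upper half-plane. The two real half-lines are included.

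**Proposition 2.** *Fix $x\in\Lambda$ and $\lambda>0$. For almost every mass:*

*(i) $\langle|\mathcal E(x,t)|^q\rangle<+\infty$ if and only if $q\lambda\mu\le1$;*

*(ii) under (H3),*
$$
-\infty<\limsup_{u\to\infty}\frac{1}{\sqrt u}\Big[\ln p(u)+\frac{u}{\lambda\mu}\Big]<0 .
$$

*Proof.* Only the lower bounds remain to be proved. Fix $f=f_a\in\mathcal M$ with $\|a\|=1$. Let $r$ be large, and put $\eta=r^{-1/2}$.

*Step 1: a path along the ridge.* Assuming (H3), we construct a path $\gamma$ ending at $x$ such that

$$
\int_0^t\big[|\dot\gamma|^2+r^2W_f(\gamma(\tau),\tau)\big]d\tau\le Cr. \tag{15}
$$

Take $D$ from Lemma 2. By averaging over the offset, choose a grid $\tau_1<\dots<\tau_n$ of step $\eta$ across $[0,t]$ with $\sum_jD(\tau_j)\le C\eta$. Let $x_j$ maximize $|f(\cdot,\tau_j)|$, and put
$$
I_j=I_f(\tau_j),\qquad d_j=|x_{j+1}-x_j|,\qquad w_j=W_f(x_{j+1},\tau_j)+W_f(x_j,\tau_{j+1}).
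$$
Taylor's formula gives
$$
w_j=\eta\big[\partial_\tau|f|^2(x_{j+1},\tau_{j+1})-\partial_\tau|f|^2(x_j,\tau_j)\big]+O(\eta^2).
$$
The sum telescopes, so $\sum_jw_j\le C\eta$. Inequality (5) then yields $\sum_j\sqrt{I_j}\,d_j\le C$.

On $[\tau_j,\tau_{j+1}]$, let $\gamma$ wait at $x_j$ and then move to $x_{j+1}$ at constant speed, during a time $\min(\eta,d_j/(r\sqrt{I_j}))$. The functions $|f(y,\cdot)|^2-|f(x_j,\cdot)|^2$ have uniformly bounded second derivatives. Hence $W_f(x_j,\tau)\le w_j+C\eta^2$ on this interval, and the total cost of waiting in (15) is at most $Cr$.

During the move, $W_f\le I_f\le2I_j+C\eta^2$. Its cost is therefore at most
$$d_j^2/\eta+3r\sqrt{I_j}\,d_j+Cr^2\eta^3,$$
and these costs also sum to at most $Cr$. On the two end intervals, let $\gamma$ wait at $x_1$ and at $x_n$, where $W_f\le C\eta$. Finally, replace the last $1/r$ units of time by a geodesic ending at $x$. These pieces cost at most $Cr$, which proves (15).

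*Step 2: the diffusive case.* Choose $K$ such that $\mathcal A=\{\|S\|_*\le K\}$ has probability at least $1/2$. Let $\mathcal E_r(z)$ be the value at $(x,t)$ of the solution driven by $S+rf$. On $\mathcal A$ one has $|S+rf|^2\ge r^2|f|^2-Cr$.

For $z>0$, restrict the Feynman–Kac integral to Brownian paths $B$ which stay within $\eta$ of $\gamma$. By the Cameron–Martin formula and the small-ball estimate, this tube has probability at least
$$\exp\Big(-C\int_0^t|\dot\gamma|^2d\tau-C\eta^{-2}\Big).$$
In the tube, $W_f(B_\tau,\tau)\le2W_f(\gamma(\tau),\tau)+C\eta^2$. Thus, with $b_r=r$,

$$
\ln\mathcal E_r(z)\ge\lambda\mu r^2-Cb_r\qquad\text{on }\mathcal A. \tag{16}
$$

Without (H3), there are continuous paths ending at $x$ along which $\int W_f\,d\tau$ is arbitrarily small. Every tube around such a path has positive probability. So (16) still holds, for some $b_r\ge r$ with $b_r=o(r^2)$.

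*Step 3: continuation in the mass.* By (9), there is $C_1$, independent of $z$, such that on $\mathcal A$
$$
Y_r(z):=\lambda\mu r^2+C_1r-\ln|\mathcal E_r(z)|\ge0 .
$$
For $0<\vartheta\le\pi/2$, let $\varpi$ be the harmonic measure of the sector $|\arg z|<\vartheta$ at $z=1$. It is equivalent to length on the two boundary rays. The function $\mathcal E_r$ is bounded and holomorphic in the sector, so
$$\int Y_r\,d\varpi\le Y_r(1)\le Cb_r.$$
Average over $\mathcal A$ and apply Fatou's lemma along integer $r$. For almost every $z$ on these rays,
$$
\liminf_{r\to\infty}b_r^{-1}\langle\mathbf 1_{\mathcal A}Y_r(z)\rangle<\infty .
$$
By (16), this also holds for every $z>0$.

Fix such a $z$. Along a sequence $r\to\infty$, Markov's inequality gives events $\mathcal A_r\subset\mathcal A$, of probability at least $1/4$, on which $Y_r(z)\le Cb_r$ and $|a^\dagger s|\le C$. The translate $\mathcal A_r+ra$ has probability
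$$
\big\langle\mathbf 1_{\mathcal A_r}e^{-r^2-2r\operatorname{Re}(a^\dagger s)}\big\rangle\ge e^{-r^2-Cr}.
$$
Hence $p(\lambda\mu r^2-Cb_r)\ge e^{-r^2-Cr}$ along this sequence. Both (i) and (ii) follow. ∎

### C. Determination of the second-order term

**Proposition 3.** *Assume (H3). For every $m$ and $\lambda$,*
$$
\ln p(u)\le-\frac{u}{\lambda\mu}-\frac{\Omega\operatorname{Re}\sqrt z}{\lambda\mu^{3/2}}\sqrt u+o(\sqrt u).
$$
*Suppose in addition that $S$ is homogeneous, and that $\Omega=\Omega(f)$ for some $f\in\mathcal M$ for which all times are regular. Then (3) holds for every $m$. In particular, the $q$-th moment is finite if and only if $\lambda\le(q\mu)^{-1}$.*

*Proof.* Put $b_0=\sqrt\lambda\,\Omega\operatorname{Re}\sqrt z$ and fix $\varepsilon$ in Lemma 1. Consider any sequence of realizations with $\rho\to\infty$. By compactness, $S/\rho$ converges along a subsequence to some $f\in\mathcal B$.

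If $H(f)<\mu$, then (9) shows that $\rho^{-1}(\ln\|\mathcal E\|_\infty-\lambda\mu\rho^2)\to-\infty$ along this subsequence. If $f\in\mathcal M$, then Lemma 4 and (12) bound its upper limit by $-b_0+C\varepsilon$. Thus (13), and hence (14), holds with $b=b_0-C\varepsilon$, after increasing $C$. Letting $\varepsilon\to0$ proves the upper bound.

For the lower bound, take $f$ as in the statement. The Gaussian shift formula and symmetry give
$$
\mathbb P(\|S-rf\|_*\le\varepsilon)\ge e^{-r^2}\,\mathbb P(\|S\|_*\le\varepsilon).
$$
On this event, $H(S)\ge\mu r^2-C\varepsilon r$. Lemma 4 gives, uniformly on the event,
$$
\ln\|\mathcal E\|_2\ge\lambda\mu r^2-(b_0+C\varepsilon)r,\qquad \|\mathcal E\|_\infty\le e^{o(r)}\|\mathcal E\|_2 .
$$
The set on which $|\mathcal E|^2>\|\mathcal E\|_2^2/(2|\Lambda|)$ has volume at least $\|\mathcal E\|_2^2/(2\|\mathcal E\|_\infty^2)\ge e^{-o(r)}$. By homogeneity, $p(u)$ is the mean fraction of $\Lambda$ on which $|\mathcal E|>e^u$. Therefore
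$$p\big(\lambda\mu r^2-(b_0+C\varepsilon)r\big)\ge e^{-r^2-o(r)}.$$
Solving for $r$ and letting $\varepsilon\to0$ gives (3). ∎

We give two classes of stationary fields, satisfying (H1)–(H3) and $\mathcal C(0,0)=1$, for which the ridge condition holds.

*Short amplifiers.* The condition holds for every such field when $t$ is small. Indeed, $H(f)/t\to I_f(0)$ uniformly on $\mathcal B$ as $t\to0$. By the Schwarz inequality, every limit of maximizers has the form $e^{i\alpha}\mathcal C(x-x_0,\tau)$. For this profile the time $0$ is regular by (H2), and regularity is an open condition.

*Separable covariances.* Let $\mathcal C=\mathcal C_1(x)\mathcal C_2(\tau)$, with $\mathcal C_1(0)=1$ and $\mathcal C_2>0$, and let $t$ be arbitrary. The kernel $\mathcal C_2(\tau-\tau')$ has a simple top eigenvalue $\mu_1$, with a positive normalized eigenfunction $\varphi$. For $f\in\mathcal B$, the value $I_f(\tau)$ is at most the squared norm of $f(\cdot,\tau)$ in the reproducing kernel space of $\mathcal C_1$. The time integral of that squared norm is at most $\mu_1$. Equality holds in both bounds exactly for
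$$f=e^{i\alpha}\sqrt{\mu_1}\,\mathcal C_1(x-x_0)\varphi(\tau).$$
Writing $|\mathcal C_1(y)|^2=1-y\cdot\Sigma y+o(|y|^2)$, one obtains (3) with
$$
\mu=\mu_1,\qquad\Omega=\sqrt{\mu_1}\,\operatorname{tr}\Sigma^{1/2}\int_0^t\varphi\,d\tau .
$$
Here the critical couplings with and without the Laplacian coincide. At this common value, the moment is finite with the Laplacian and infinite without it.

## VI. The diffusive case on $\mathbb R^d$

We now take $\Lambda=\mathbb R^d$ and $m$ imaginary, and define $\mathcal E$ by the Feynman–Kac formula. Let $\mathbb P_W$ be the law of the Brownian path $B$, and put $\mu=\sup_\gamma\mu_1[\gamma]$. The following assumptions cover the fields of [9] and [10].

**Proposition 4.** *Let $S$ be a stationary centered Gaussian field, real or circular complex. Assume that its covariance $\mathcal C$ is of class $C^4$, that $\mathcal C(0,0)=1$, and that $\mathcal C(x,\tau)\to0$ as $|x|\to\infty$ for each $\tau$. Then*

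$$
\mathbb P_W\big(\mu_1[B]\ge\mu-\delta\big)\le Ce^{-c/\delta}\qquad(\delta>0). \tag{17}
$$

*For every $q\ge1$, the moment $\langle\mathcal E(x,t)^q\rangle$ is finite at $\lambda=(q\mu)^{-1}$ in the complex case, and at $\lambda=(2q\mu)^{-1}$ in the real case.*

The reduction to the distribution of $\mu-\mu_1[B]$ is due to [10], where a bound of the form $\exp(-c\delta^{-1/4})$ is obtained for paths of bounded range.

*Proof.* Let $\mathcal B$ be the unit ball of the reproducing kernel space of $\mathcal C$. Its elements have uniformly bounded derivatives up to order two. One has $\mu_1[\gamma]=\max_{f\in\mathcal B}\int_0^t|f(\gamma(\tau),\tau)|^2d\tau$. Exhausting $\mathbb R^d$ by balls shows that $H\le\mu$ on $\mathcal B$.

We first localize Lemma 2. Put $\alpha^2=\mu/2t$ and, for $f\in\mathcal B$, let $Z_f=\{(x,\tau):|f(x,\tau)|\ge\alpha,\ 0\le\tau\le t\}$. Choose $R$ such that $|\mathcal C(x,\tau)|\le\alpha^2/2$ for $|x|\ge R$ and $|\tau|\le t$. If $n$ points of $Z_f$ have mutual spatial distances at least $R$, the Schwarz inequality gives $n^2\alpha^2\le n+n^2\alpha^2/2$. Thus the spatial projection of $Z_f$ is covered by at most $2/\alpha^2$ balls of radius $R$.

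The decay of $\mathcal C$ also implies $1-|\mathcal C(y,0)|^2\ge c|y|^2$ for $|y|\le1$. Otherwise $|\mathcal C(\cdot,0)|$ would equal one along a line or along an arithmetic progression. On a fixed ball of radius $R+1$, Dini's theorem replaces (4), and finitely many elements of an orthonormal basis satisfy (6) for $|x-y|\le1$. Translate these functions to each covering ball and use them as the functions $g$ in Lemma 2. Whenever $H(f)\ge\mu-\eta^2$, we obtain (5) for $(x,\tau)\in Z_f$ and $|x-y|\le1$, with constants independent of $f$.

Put $\delta=\eta^2$ and $h=K\eta^2$, with $K$ to be chosen, and let $X_\tau=|B_{\tau+h}-B_\tau|$. Paths for which some $X_\tau$ exceeds one have probability at most $Ce^{-c/h}$, and we discard them. If $\mu_1[B]\ge\mu-\eta^2$, choose $f\in\mathcal B$ attaining $\mu_1[B]$. Then
$$H(f)\ge\mu-\eta^2,\qquad \int_0^tW_f(B_\tau,\tau)\,d\tau\le\eta^2.$$
For small $\eta$, the set $\mathcal T$ of times $\tau\le t-h$ with $(B_\tau,\tau)\in Z_f$ has measure at least $c$.

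Since $W_f\ge0$ and $\partial_\tau\nabla|f|^2$ is bounded,
$$
W_f(B_{\tau+h},\tau)\le W_f(B_\tau,\tau)+W_f(B_{\tau+h},\tau+h)+ChX_\tau .
$$
Inserting this into (5) gives $(\alpha\eta-Ch)\int_{\mathcal T}X_\tau\,d\tau\le C\eta^2$. For small $\eta$, it follows that
$$
L:=\big|\{\tau\le t-h:X_\tau\le C_1\eta\}\big|\ge c_1,
$$
where $c_1$ and $C_1$ do not depend on $K$.

Each event $\{X_\tau\le C_1\eta\}$ has the same probability $\pi_0\le CK^{-1/2}$. The variable $L/h$ is an average, over the offset of a grid of step $h$, of binomial variables with at most $t/h$ trials. By Jensen's inequality, the mean of $\pi_0^{-L/h}$ is at most $2^{t/h}$. Therefore
$$\mathbb P_W(L\ge c_1)\le(2^t\pi_0^{c_1})^{1/h}\le e^{-1/h}$$
for $K$ large enough. This proves (17).

Since $\sum_n\mu_n[B]=t$, at most $2t/\mu$ eigenvalues exceed $\mu/2$. In the complex case, at $q\lambda\mu=1$, Jensen's inequality and Gaussian integration give
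$$
\langle\mathcal E(x,t)^q\rangle\le\int\prod_n\Big(1-\frac{\mu_n[B]}{\mu}\Big)^{-1}d\mathbb P_W\le e^{2t/\mu}\int\Big(1-\frac{\mu_1[B]}{\mu}\Big)^{-2t/\mu}d\mathbb P_W .
$$
This is finite by (17). In the real case, at $2q\lambda\mu=1$, the product is replaced by its square root. ∎

## VII. Summary and perspectives

We have shown that propagation keeps the moments of the amplifier finite at the coupling $(q\mu)^{-1}$. On the torus this holds for every mass, every dimension and every $q>0$, with no assumption on the optimal paths. Unlike the leading term of the tail, the second term depends on the mass. In the setting of (3), its coefficient for diffraction is $1/\sqrt2$ times that for diffusion with the same $|m|$.

Three questions are not settled here. When the ridge condition of Proposition 3 fails, our lower bounds hold only for almost every mass, and we do not know whether exceptional masses exist. If the ridge jumps, we do not determine the constant in (3), to which tunneling may contribute. Finally, on $\mathbb R^d$ we have treated the endpoint only in the diffusive case.

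## Appendix A: Convergence to the complex harmonic oscillator

We use the setting of Lemma 4 and write $h=(\rho_n\sqrt\lambda)^{-1}$. Let $J$ be a compact interval of regular times of $f$. For large $n$ and $\tau\in J$, the function $|f_n(\cdot,\tau)|$ has a unique maximum point $\gamma_n(\tau)$, and $W_{f_n}$ is comparable to $|x-\gamma_n(\tau)|^2$. By the implicit function theorem, the paths $\gamma_n$ are uniformly Lipschitz.

Given $\tau_n\to\tau_*$ in $J$, set $x=\gamma_n(\tau_n)+h^{1/2}y$ and $\tau=\tau_n+h\sigma$. Equation (7) becomes

$$
\partial_\sigma v=z\Delta v-V_nv \tag{A1}
$$

on a dilated torus, which we identify with its Voronoi cell in $\mathbb R^d$. For bounded $\sigma$, as long as $\tau\in J$,
$$
c|y|^2-Ch\le V_n\le C(1+|y|^2),\qquad|\nabla V_n|\le C(1+|y|).
$$
Moreover $V_n\to y\cdot Ay$ locally uniformly, where $A=A(\tau_*)$. Let $P_n$ be the propagator of (A1), extended by zero to $L^2(\mathbb R^d)$. Let $\chi_n(y)=\chi(h^{1/2}y)$ be a smooth cutoff, supported inside the cell and equal to one near the origin. Define
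$$
\mathcal L=z\Delta-y\cdot Ay,\qquad\phi(y)=e^{-y\cdot A^{1/2}y/(2\sqrt z)},\qquad\omega=\sqrt z\operatorname{tr}A^{1/2},
$$
so that $\mathcal L\phi=-\omega\phi$.

By Mehler's formula (see [16] for complex coefficients), the kernel of the contraction $e^{T\mathcal L}$ is a product over the eigenvalues $\alpha$ of $A^{1/2}$ of the kernels
$$
\Big(\frac{\alpha}{2\pi\sqrt z\sinh\vartheta}\Big)^{1/2}\exp\Big[-\frac{\alpha}{2\sqrt z}\,\frac{(y^2+y'^2)\cosh\vartheta-2yy'}{\sinh\vartheta}\Big],\qquad\vartheta=2\alpha\sqrt z\,T .
$$
Both $\sqrt z$ and $1/\sqrt z$ have positive real part. Hence $e^{T\mathcal L}$ is Hilbert–Schmidt for large $T$, and

$$
\lim_{T\to\infty}\|e^{T\omega}e^{T\mathcal L}-\Pi\|=0,\qquad\Pi v=\phi\,\frac{\int\phi v}{\int\phi^2}, \tag{A2}
$$

uniformly in $\tau_*\in J$.

**Lemma A1.** *If $T$ is large and $T_n\to T$, then $P_n(T_n,0)\to e^{T\mathcal L}$ in operator norm.*

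*Proof.* The products $g$ of $\phi$ with polynomials are dense in $L^2$. Those of degree at most a given number form an invariant subspace of $\mathcal L$. By dominated convergence, $\chi_ne^{\sigma\mathcal L}g$ solves (A1) up to an error which tends to zero in $L^1\cap L^2$. Thus $P_n(\sigma,\sigma')\to e^{(\sigma-\sigma')\mathcal L}$ strongly, uniformly for bounded times. The same argument applies to the adjoints.

Since $e^{T\mathcal L}$ is compact, it remains to show that $v_n(T_n)$ is precompact for any solutions with $\|v_n(0)\|_2\le1$. We drop the index on $v_n$. By (8),
$$
\int_0^{T_n}\big(\operatorname{Re}z\,\|\nabla v\|_2^2+\|yv\|_2^2\big)d\sigma\le C .
$$
Choose $\sigma'\in[T/2,3T/4]$ at which the integrand is at most $C$. By the strong convergence, it suffices to prove that the functions $v(\sigma')$ form a precompact sequence. If $\operatorname{Re}z>0$, this follows from Rellich's theorem.

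Let $z=i\nu$. Take $k=h^{1/2}k_j$, where $k_j$ runs over a basis of the dual lattice of $\Lambda$. For $\sigma_0\in[0,T/4]$, the function $w=(1-G_{\sigma-\sigma_0})v$ solves (A1) with source $[G_{\sigma-\sigma_0},V_n]v$. By (10), the source has norm at most $C|k|\,\|(1+|y|)v\|_2$. Also $\|w(\sigma_0)\|_2\le|k|\,\|yv(\sigma_0)\|_2$. Apply Duhamel's formula, and then remove the phase in (10) using $\|yv(\sigma')\|_2\le C$. This gives
$$
\big\|v(\cdot,\sigma')-v(\cdot-2\nu(\sigma'-\sigma_0)k,\sigma')\big\|_2\le C|k|\big(1+\|yv(\sigma_0)\|_2\big).
$$
Square this inequality and integrate over $\sigma_0$. Since
$$
\int_0^{T/4}\big|1-e^{-2i\nu(\sigma'-\sigma_0)k\cdot\xi}\big|^2d\sigma_0\ge c\min(1,|k\cdot\xi|^2),
$$
Parseval's identity and summation over $j$ yield
$$\sum_\xi\min(h^{-1},|\xi|^2)\,|\hat v(\xi,\sigma')|^2\le C.$$
Thus $v(\sigma')$ is within $O(h^{1/2})$ in $L^2$ of a function bounded in $H^1$ of the dilated torus. Together with $\|yv(\sigma')\|_2\le C$, this proves precompactness. ∎

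## Appendix B: Proof of Lemma 4

*Upper bound.* Fix $J$ as in Appendix A, and $\varepsilon>0$. Choose $T\ge2$ such that the norm in (A2) is at most $\varepsilon/2$. Divide $J$ into windows $[\tau_j,\tau_{j+1}]$ of length $hT_n$, where $T_n\to T$. Let
$$Q_j=e^{T_n\omega(\tau_j)}P(\tau_{j+1},\tau_j),$$
and let $\Pi_j$ be the projection on $L^2(\Lambda)$ built as in (A2) from $\chi_n\phi$ at time $\tau_j$.

During one window, the center $\gamma_n$ moves by $O(h)$, which is small compared with $h^{1/2}$. Lemma A1 and a subsequence argument therefore give, for large $n$ and all $j$,
$$
\|Q_j-\Pi_j\|\le\varepsilon,\qquad\|\Pi_{j+1}-\Pi_j\|\le\varepsilon,\qquad\|\Pi_j\|\le C .
$$
For $v_{j+1}=Q_jv_j$, put $\alpha_j=\|\Pi_jv_j\|_2$ and $\beta_j=\|(1-\Pi_j)v_j\|_2$. Then

$$
|\alpha_{j+1}-\alpha_j|+\beta_{j+1}\le C\varepsilon(\alpha_j+\beta_j). \tag{B1}
$$

Thus $\alpha_j+\beta_j$ grows by a factor of at most $1+C\varepsilon$ per window, and there are at most $t/h$ windows. Let $\varepsilon\to0$. Exhaust the regular times by finite unions of compact intervals, and use contractivity on the remaining times and on incomplete windows. With $\omega=0$ at irregular times, we obtain
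$$
\|P(\tau,\tau')\|\le\exp\Big(-\frac1h\int_{\tau'}^\tau\operatorname{Re}\omega+o(1/h)\Big),
$$
uniformly in $\tau'\le\tau$. Estimate (9) now proves the first assertion of Lemma 4.

*Lower bound.* Suppose that all times are regular, and use the same windows on $[h,t]$. Let $K\ge1$ and let $\varepsilon$ be small in terms of $K$. By (B1), the inequality $\beta_j\le K\alpha_j$ propagates from one window to the next, and it implies $\alpha_{j+1}\ge(1-CK\varepsilon)\alpha_j$. It therefore suffices to prove that the solution of (A1) with $\tau_n=0$ and $v(0)=1$ satisfies

$$
\|v(1)\|_2\le C,\qquad\Big|\int\chi_n\phi\,v(1)\Big|\ge c. \tag{B2}
$$

The change of variables contributes only a factor $h^{d/4}$ to the $L^2$ norm.

For $0\le\sigma\le1$, put $\bar\sigma=\sigma+h$, $F=\int_0^\sigma V_n\,d\sigma'$, and $N=\lfloor\ell/2\rfloor$. Define
$$
g_0=1,\qquad g_{j+1}=z\int_0^\sigma e^F\Delta(g_je^{-F})\,d\sigma',\qquad\tilde v=e^{-F}\sum_{j<N}g_j .
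$$
Then $\tilde v(0)=1$, and $\tilde v$ solves (A1) with error $-z\Delta(g_{N-1}e^{-F})$. Since $h|y|^2\le C$ on the cell,
$$
e^{-F}\le Ce^{-c\bar\sigma|y|^2},\qquad|\nabla F|\le C\bar\sigma^{1/2}(1+\bar\sigma^{1/2}|y|),\qquad|\nabla^iF|\le C\bar\sigma^{i/2}\quad(2\le i\le\ell).
$$
Induction gives
$$|\nabla^ig_j|\le C\bar\sigma^{2j+i/2}(1+\bar\sigma^{1/2}|y|)^{2j}\qquad(i+2j\le\ell).$$
The error consequently has $L^2$ norm at most $C\bar\sigma^{2N-1-d/4}$. Its integral over $[0,1]$ is bounded uniformly in $h$, because $2N\ge\ell/2>d/4$.

Hence $\|v-\tilde v\|_2\le C$ on $[0,1]$. Moreover $\|\tilde v\|_\infty\le C$ and $\|\tilde v(1)\|_2\le C$, which proves the first bound in (B2). Finally, $(z\Delta-V_n+\omega)(\chi_n\phi)\to0$ in $L^1\cap L^2$, while $v$ is bounded in $L^\infty+L^2$. Testing (A1) against $e^{\omega\sigma}\chi_n\phi$ gives
$$
\int\chi_n\phi\,v(1)\longrightarrow e^{-\omega}\int\phi\ne0 .
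$$
This proves (B2) and completes the proof of Lemma 4. ∎
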